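\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\frakE}{\mathfrak{E}}
\newcommand{\frakF}{\mathfrak{F}}
\newcommand{\frakV}{\mathfrak{V}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
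\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\trop}{trop}

\title[Torsion jumping loci are nowhere dense]{Torsion jumping loci in abelian schemes are $p$-adically nowhere dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a closed subscheme of an abelian scheme $A\rightarrow S$. Over the complex numbers, the parameters at which the fiber of $X$ acquires a new torsion point are often dense in $S$. We prove that over a $p$-adic field they are always nowhere dense in $S(\mathbb{C}_p)$. More precisely, away from a nowhere dense set, the Tate--Voloch lower bound for the distance from torsion points to $X$ is locally uniform in the parameter. There is no hypothesis on the dimensions of $X$ and $S$ or on the reduction of $A$. We also show that the bound is not uniform on arbitrary quasi-compact rigid subspaces of $S$, which answers a question of Lawrence and Zannier in the negative.
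\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Let $S$ be a smooth, geometrically connected, quasi-projective variety over a field $K$ of characteristic zero and let $A\rightarrow S$ be an abelian scheme of relative dimension $g$. Fix an algebraically closed extension $C$ of $K$ and a closed subscheme $X\subseteq A_C$. A \emph{torsion multisection} is a connected component of $A[N]_C$ for some $N\geq 1$. It is finite \'etale over $S_C$, and each torsion point of each fiber lies on exactly one torsion multisection. The multisections contained in $X$ contribute torsion points to every fiber of $X$. All other torsion points of $X$ lie over the \emph{jumping locus}
\begin{equation*}
\Sigma(X)=\big\{b\in S(C)\ \big\vert\ X_b \textrm{ meets a torsion multisection that is not contained in } X\big\}\ ,
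\end{equation*}
which is a countable union of proper closed subvarieties.

\subsection{The complex case}
For $C=\mathbb{C}$ the torsion multisections are locally the rational level sets of the real-analytic Betti map (see \cite{ACZ}). Suppose that $X\neq A_C$ is irreducible and dominates $S_C$, and that the Betti map is submersive at some smooth point of $X$. Then the torsion points are dense in $X(\mathbb{C})$. By Raynaud's theorem \cite{Raynaud}, applied to the generic fiber, the multisections contained in $X$ are not Zariski dense in $X$. Hence $\Sigma(X)$ is dense in $S(\mathbb{C})$.

\subsection{The $p$-adic case}
From now on $K$ is a finite extension of $\Q_p$ and $C=\mathbb{C}_p$. We embed $A$ into a projective space and write $d$ for the chordal metric. When $S$ is a point, Scanlon has proved the following statement, conjectured by Tate and Voloch \cite{TateVoloch}.

\begin{theorem}[\cite{Scanlon1,Scanlon2}]\label{thm_Scanlon}
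Let $A_0$ be an abelian variety over a finite extension of $\Q_p$, embedded into a projective space, and let $X_0\subseteq A_{0,C}$ be cut out by homogeneous polynomials $f_1,\ldots,f_l$ over $C$. There is an $\epsilon>0$ such that every torsion point $P\in A_0(C)$, written in homogeneous coordinates of maximal absolute value $1$, either lies on $X_0$ or satisfies $\max_i\vert f_i(P)\vert\geq\epsilon$.
\end{theorem}

Lawrence and Zannier \cite{LawrenceZannier} ask whether this extends to families. Their Question 1.1 reads as follows. Let $Z$ be a quasi-compact rigid subspace of $S$. Is there an $\epsilon>0$ such that every torsion section over $Z$ that is disjoint from $X$ has distance at least $\epsilon$ from $X$? They pose it both for arbitrary $X$ and for $X$ the image of a section.

The answer is negative in both cases, by Example \ref{example_sections} below. Our main result says that a stronger conclusion, covering all multisections, does hold locally once a nowhere dense set is removed from the base.

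\begin{theorem}\label{thm_main}
There is a dense open subset $U\subseteq S(C)$ with the following property. Every point of $U$ has a neighborhood $V$ and an $\epsilon>0$ such that, for every torsion multisection $M$, either $M\subseteq X$ or
\begin{equation*}
d(P,X)\geq\epsilon \qquad\textrm{for all } P\in M(C) \textrm{ lying over } V\ .
\end{equation*}
In particular, the jumping locus $\Sigma(X)$ is nowhere dense in $S(C)$.
\end{theorem}

So the Manin--Mumford theorem behaves in $p$-adic families like the N\'eron--Severi group, whose jumping locus is nowhere dense in families with good reduction by a theorem of Maulik and Poonen \cite{MaulikPoonen}.

When $X$ is the image of a section, the nowhere density of $\Sigma(X)$ follows from \cite[Theorem 1.2]{LawrenceZannier}. In that case torsion points of only one order occur near a given algebraic point of $S$. This fails as soon as the fibers of $X$ have positive dimension (see Example \ref{example_multisections}). The reason is that a torsion point of order $p^n$ may travel a distance comparable to $1$ while the parameter travels a distance comparable to $\vert p\vert^n$. We show that, at a general algebraic point of $S$, this movement is invisible in the topology of the Berkovich space $A_C^{an}$.

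\begin{theorem}\label{thm_limits}
There is a dense open subset $U_0\subseteq S(C)$, depending only on $A$, with the following property. Let $a\in U_0\cap S(\overline{K})$, let $b_n\rightarrow a$ in $S(C)$, and let $P_n\in A_{b_n}(C)$ be torsion points. Then there are points $P_n'\in A_a(C)$, with $P_n'$ on the same torsion multisection as $P_n$, such that $(P_n)$ and $(P'_n)$ have the same limit in $A_C^{an}$ along every non-principal ultrafilter.
\end{theorem}

The proof attaches to the sequence $(P_n')$ a semiabelian subvariety $B$ of the reduction of $A_a$, and to $B$ a Gauss point $\eta_B$. Wild inertia moves the $P_n'$ in all directions of $B$. At a general point $a$ the displacement from $P_n'$ to $P_n$ is confined to the same directions, and it is much smaller. We deduce that both limits are equal to the translate of one and the same point by $\eta_B$.

\subsection{Two examples}
The sections in the question of Lawrence and Zannier have to be taken over finite extensions of $K$, as in Theorem \ref{thm_Scanlon}, since there are only finitely many over $K$ itself.

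\begin{example}\label{example_sections}
Let $A_0$ be the product of the Tate curves over $\Q_p$ with parameters $p$ and $p(1+p^2)$. Take $S=A_0$, let $A=A_0\times S$ be the constant family, and let $X$ be the diagonal section. The annulus $\vert p\vert^{1/2}\leq\vert w\vert\leq 1$ embeds into $S^{an}$ by $w\mapsto(w,w)$, and we let $Z$ be its image. Put $N_n=2p^n+1$ and $\alpha_n=p^n/N_n\in\Z_p$, and choose an $N_n$-th root $w_n$ of $p^{p^n}$. Then $(w_n,w_n)\in Z$, and
\begin{equation*}
P_n=\big(w_n,\ w_n(1+p^2)^{\alpha_n}\big)\in A_0(C)
\end{equation*}
is killed by $N_n$. The units $(1+p^2)^{\alpha_n}$ are different from $1$ and tend to $1$. So $P_n\notin Z$, but $d(P_n,Z)\rightarrow 0$. The constant sections $P_n$ over $Z$ are therefore disjoint from $X$ and come arbitrarily close to it.
\end{example}

The next example shows that, for multisections, uniformity can fail on every disc around a given point.

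\begin{example}\label{example_multisections}
Let $E_t$ be a family of Weierstrass curves over a Zariski neighborhood of $t=0$, such that $E_0$ is the Tate curve with parameter $q_0$ in its standard form and $dj/dt\neq0$ at $0$. For small $t$ we have $E_t=\G_m/q(t)^\Z$, and $\ell(t)=\log\big(q(t)/q_0\big)$ has a simple zero at $0$. On the annulus $\vert q_0\vert^{2/5}\leq\vert w\vert\leq\vert q_0\vert^{1/5}$ the $x$-coordinate is an analytic function $x(t,w)$, and Tate's series gives $\vert x(0,w)/w-1\vert<1$. Set
\begin{equation*}
A_t=E_0\times E_t\times E_{t^2}\qquad\textrm{and}\qquad X=\{x_2=\gamma x_1,\ x_3=x_1\}\ ,
\end{equation*}
where $\gamma\in K$ satisfies $0<\vert\gamma-1\vert\leq\vert p\vert^2$.

For large $n$ choose a rational number $\alpha_n\in[1/5,2/5]$ with denominator $p^n$ and a value $w_n$ of $q_0^{\alpha_n}$. Use $y=\alpha_n\ell(t)$ as a coordinate near $t=0$. For $\vert y\vert\leq\vert p\vert^2$ the points
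\begin{equation*}
P_n(t)=\big(w_n,\ w_ne^{y},\ w_ne^{\alpha_n\ell(t^2)}\big)
\end{equation*}
lie on a torsion multisection $M_n$, and both $t$ and $\alpha_n\ell(t^2)$ are $O(p^n)$. Thus $x_2/x_1$ differs by $O(p^n)$ from $x(0,w_ne^y)/x(0,w_n)$, which maps this disc isometrically onto the disc of radius $\vert p\vert^2$ around $1$. Let $y_n$ be the point at which the latter function equals $\gamma$. Then $x_2=\gamma x_1$ has a solution $t_n\neq0$ with $y=y_n+O(p^n)$. The point $(w_n,w_ne^{y_n},w_n)$ lies on the fiber $X_0$, and so $d\big(P_n(t_n),X\big)\rightarrow0$.

On the other hand, $x_1$ is constant on $M_n$, with a value different from $0$ and $\infty$. For large $n$ the function $x_3$ is not constant on $M_n$, since its derivative with respect to $t^2$ at $t=0$ grows like $\vert\alpha_n\vert$. So $x_3=x_1$ has finitely many solutions on $M_n$. For $\gamma$ outside a countable set, all of these $M_n$ are therefore disjoint from $X$.

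If we drop the third factor, the $t_n$ are points of the jumping locus of $\{x_2=\gamma x_1\}$ that accumulate at $0$.
\end{example}

We do not decide the remaining variant of the question, in which $Z$ is required to be open and only single-valued sections over $Z$ are allowed.

\subsection{Applications}
In the two corollaries below we apply Theorem \ref{thm_main} to the components of a moduli space with level structure. Nowhere density then descends to the coarse moduli space, which is its quotient by a finite group.

\subsubsection{Torsion packets on curves}

\begin{corollary}
Let $g\geq3$. The curves having two distinct points whose difference is torsion in the Jacobian form a nowhere dense subset of $M_g(\mathbb{C}_p)$.
\end{corollary}

\begin{proof}
Let $X$ be the image of the difference map in the universal Jacobian. If $X$ contained a non-zero torsion multisection, every curve of genus $g$ would have a map to $\mathbb{P}^1$ of some fixed degree that is totally ramified over $0$ and $\infty$. Such a map has at most $2g$ further branch points. These curves therefore depend on at most $2g-1<3g-3$ parameters, a contradiction. So the set in question is the image of $\Sigma(X)$.
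\end{proof}

\subsubsection{Torsion points on theta divisors}

\begin{corollary}
The principally polarized abelian varieties for which a symmetric theta divisor contains a torsion point of order greater than $2$ form a nowhere dense subset of $A_g(\mathbb{C}_p)$.
\end{corollary}

\begin{proof}
Let $X$ be a universal symmetric theta divisor. A torsion multisection in $X$ corresponds to a theta constant with rational characteristic that vanishes identically. By \cite[Chapter V, Theorem 1]{Igusa} such a characteristic is half-integral.
\end{proof}

\subsection{Relation to earlier work}
To our knowledge, neither assertion of Theorem \ref{thm_main} has appeared in the literature for general $X$ with positive-dimensional fibers over a positive-dimensional base. An analogous nowhere density statement for Hecke orbits in Shimura varieties is conjectured in \cite{Fu}. We do not prove it here.

Several ingredients of our argument are known. Reformulating the Tate--Voloch problem in an ultrapower goes back to Hrushovski and Scanlon (see \cite{Scanlon1}). Producing stabilizers from differences of Galois conjugates is familiar from proofs of the Manin--Mumford conjecture (see e.g.\ \cite{Boxall}). The rigidity of universal covers of $p$-divisible groups is explained in \cite[Section 3.1]{ScholzeWeinstein}, and Qiu \cite{Qiu} has used the tilt of the universal cover of an abelian variety to reprove the Manin--Mumford conjecture. Proposition \ref{prop_rigidity} is a variant of Chai's rigidity theorem \cite{Chai}.

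\subsection{Conventions and prerequisites}
Analytic spaces are taken in the sense of \cite{Berkovich}. We write $\calO$ for the valuation ring of $C$, $k$ for its residue field, and $v$ for the valuation. The tilt $\calO^\flat=\varprojlim_{x\mapsto x^p}\calO$ is a complete perfect valuation ring and a $k$-algebra. It has maximal ideal $\frakm^\flat$, residue field $k$, and valuation $v(x)=v(x^\sharp)$, where $x^\sharp$ is the first entry of $x$. There is a ring homomorphism $W(\calO^\flat)\rightarrow\calO$ with $[x]\mapsto x^\sharp$. For a uniformizer $\varpi$ of $K$ and $\varpi^\flat=(\varpi,\varpi^{1/p},\ldots)$ it induces an isomorphism $\calO^\flat/\varpi^\flat\simeq\calO/\varpi$. The inertia group of $K$ acts on $\calO^\flat$ continuously and by $k$-linear isometries.

We fix a non-principal ultrafilter on $\mathbb{N}$. From now on, limits in $n$, boundedness in $n$, and the phrase ``almost all $n$'' refer to this ultrafilter. The bounded sequences in $C$ modulo the null sequences form a complete valued extension $C'$ of $C$, with valuation ring $\calO'$ and residue field $k'$. A sequence of $C$-points in a compact analytic space defines a $C'$-point, called its \emph{ultralimit}. The image of the ultralimit in the analytic space is the limit of the sequence.

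%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Formal groups and Frobenius limits}\label{section_Frobenius}

This section takes place in characteristic $p$. Its aim is a criterion for a sequence of points in a formal group to approach the generic point of a semiabelian variety.

\subsection{Points with values in the tilt}

Let $G$ be a semiabelian variety over $k$ that is defined over a finite field $\F_q$, together with all of its endomorphisms. Since $k$-points of abelian varieties are torsion, $G$ is isogenous to the product of a torus and an abelian variety. Hence $\End(G)_\Q$ is semisimple, and every semiabelian subvariety of $G$ is the image of an idempotent in $\End(G)_\Q$. Our hypothesis on $G$ is therefore inherited by powers, by semiabelian subvarieties, and by the quotients by these.

Denote by $F$ the $q$-Frobenius endomorphism and by $\widehat{G}$ the formal group of $G$, and set
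\begin{equation*}
\bfH(G)=\widehat{G}(\frakm^\flat)=\ker\big(G(\calO^\flat)\longrightarrow G(k)\big)\ .
\end{equation*}
For $z\in\bfH(G)$ let $v(z)$ be the least valuation of its formal coordinates. Then $v(Fz)=qv(z)$ and $v(pz)\geq pv(z)$. The map $F$ is bijective on $\bfH(G)$, and in $\End(\widehat{G})$ each of $p$ and $F$ divides a power of the other. So $\bfH(G)$ is a Hausdorff topological $\Q_p$-vector space. Every $\varphi$ in the finite-dimensional $\Q_p$-vector space $\Hom(\widehat{G},\widehat{G}')_\Q$ induces a map $\bfH(G)\rightarrow\bfH(G')$ that commutes with inertia, and $\varphi(z)$ is jointly continuous in $\varphi$ and $z$.

The \emph{closure} of $z\in\bfH(G)$ is the smallest closed $k$-subvariety $Y\subseteq G$ with $z\in Y(\calO^\flat)$. It is irreducible and contains the origin, and evaluation at $z$ embeds $\calO_{Y,0}$ into $\calO^\flat$.

Throughout this section $J$ denotes an open subgroup of the wild inertia group of $K$.

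\begin{lemma}\label{lemma_basic}
\begin{enumerate}[(i)]
\item Let $F$ be a topologically nilpotent automorphism of a finite-dimensional $\Q_p$-vector space and let $y_n$ be non-zero vectors. There are integers $m_n$ such that $F^{m_n}y_n$ has a non-zero limit. If $y_n\rightarrow0$, then $m_n\rightarrow-\infty$. If $(y_n)$ is unbounded, then $m_n\rightarrow+\infty$.
\item Suppose that $F^{m_n}z_n\rightarrow\xi$ in $\bfH(G)$, and let $\rho\in\Gal(k/\F_q)$ be the limit of the automorphisms $x\mapsto x^{q^{m_n}}$. For $f\in\calO_{G,0}$ with Galois conjugate $f^\rho$ we have
\begin{equation*}
q^{m_n}v\big(f(z_n)\big)\longrightarrow v\big(f^\rho(\xi)\big)\in\R\cup\{\infty\}\ ,
\end{equation*}
with equality for almost all $n$ if $f^\rho(\xi)\neq0$.
\item Every finite-dimensional $k$-subspace of $\calO^\flat$ has a basis with pairwise distinct valuations.
\item No non-zero element of $\frakm^\flat$, and hence no non-zero element of $\bfH(G)$, is fixed by $J$.
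\end{enumerate}
\end{lemma}

\begin{proof}
For (i) choose a norm for which $F$ is a strict contraction, and let $m_n$ be the least integer with $\Vert F^{m_n}y_n\Vert\leq1$. For (ii) note that $f$ is defined over a finite field, so that $f(z_n)^{q^{m_n}}=f^\rho(F^{m_n}z_n)$ for almost all $n$. Part (iii) holds because the graded pieces of the valuation filtration have dimension at most one over $k$.

For (iv) recall that, by the Ax--Sen--Tate theorem, $C^J$ is the completion of a finite extension of the maximal tamely ramified extension of $K$. Its value group contains no non-zero element that is divisible by all powers of $p$. But the entries of a fixed element $x\in\frakm^\flat$ lie in $C^J$ and have valuations $v(x)/p^m$.
\end{proof}

\subsection{Rigidity}

The proof of the next proposition follows the idea of \cite{Chai}: automorphisms close to the identity displace a point by a high Frobenius power, which behaves like an independent variable.

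\begin{proposition}\label{prop_rigidity}
If $z\in\bfH(G)$ lies in a $J$-stable finite-dimensional $\Q_p$-subspace $V$, then its closure $Y$ is a semiabelian subvariety of $G$.
\end{proposition}

\begin{proof}
After dividing by the reduced identity component of the stabilizer of $Y$, we may assume that this stabilizer is finite, and we have to show that $z=0$. Suppose not. By Lemma \ref{lemma_basic} (iv) there are $\sigma_n\rightarrow1$ in $J$ with $y_n=\sigma_nz-z\neq0$. These vectors tend to zero in the finite-dimensional space $\Q_p[F]V$. By Lemma \ref{lemma_basic} (i) we have $F^{m_n}y_n\rightarrow\xi\neq0$ for some $m_n\rightarrow-\infty$. Let $\rho$ be as in Lemma \ref{lemma_basic} (ii), and let $Y'$ be the $\rho^{-1}$-conjugate of the closure of $\xi$. It has positive dimension.

Let $f\in\calO_{G,0}$ vanish on $Y$. Up to a unit in the local ring of $Y\times G$ at the origin we can write
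\begin{equation*}
f(x+y)=\sum_if_i(x)h_i(y)
\end{equation*}
with finitely many $f_i\in\calO_{Y,0}$ and $h_i\in\calO_{G,0}$. By Lemma \ref{lemma_basic} (iii) we may assume that the $v\big(f_i(z)\big)$ are finite and pairwise distinct. Since $f(z+y_n)=\sigma_n\big(f(z)\big)=0$, we have
\begin{equation}\label{eq_rigidity}
\sum_if_i(z)h_i(y_n)=0\ .
\end{equation}
Suppose that some $h_i^\rho(\xi)$ is non-zero. Among the indices minimizing $v\big(h_i^\rho(\xi)\big)$ take the one that minimizes $v\big(f_i(z)\big)$. By Lemma \ref{lemma_basic} (ii), and since $q^{-m_n}\rightarrow\infty$, its term in \eqref{eq_rigidity} has strictly smaller valuation than all the others for almost all $n$. This is impossible.

So all $h_i$ vanish on $Y'$. As $f$ was arbitrary, we find $Y+Y'\subseteq Y$, which contradicts the finiteness of the stabilizer.
\end{proof}

\subsection{A criterion for genericity}

\begin{proposition}\label{prop_generic}
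Let $z_n\in\bfH(G)$. Suppose that for every non-zero $\lambda\in\End(G)_\Q$ there are integers $m_n\rightarrow+\infty$ such that $F^{m_n}\lambda(z_n)$ converges to a point whose closure is a non-zero semiabelian subvariety. Then $v\big(f(z_n)\big)\rightarrow0$ for every non-zero $f\in\calO_{G,0}$.
\end{proposition}

\begin{proof}
We split $z_n$ into pieces of different sizes. Start with $G_1=G$ and $z_{1,n}=z_n$. Suppose that we have constructed a semiabelian subvariety $G_j\neq0$, and that $z_{j,n}\in\bfH(G_j)$ is the image of $z_n$ under a projector onto $G_j$. By hypothesis there are $m_{j,n}\rightarrow+\infty$ such that $F^{m_{j,n}}z_{j,n}$ tends to a point $\xi_j$ whose closure $B_j\subseteq G_j$ is a non-zero semiabelian subvariety. Choose a complement $G_{j+1}$ to $B_j$ in $G_j$, up to isogeny, and decompose $z_{j,n}=x_{j,n}+z_{j+1,n}$ accordingly. Then
\begin{equation*}
F^{m_{j,n}}x_{j,n}\longrightarrow\xi_j\qquad\textrm{and}\qquad F^{m_{j,n}}z_{j+1,n}\longrightarrow0\ .
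\end{equation*}
If $G_{j+1}\neq0$, the second limit forces $m_{j,n}-m_{j+1,n}\rightarrow+\infty$. After finitely many steps we obtain an isogeny $B_1\times\cdots\times B_s\rightarrow G$ that maps $(x_{1,n},\ldots,x_{s,n})$ to $z_n$.

Up to a unit, the pullback of $f$ is a non-zero element of $V_1\otimes\cdots\otimes V_s$ for finite-dimensional $k$-subspaces $V_j\subseteq\calO_{B_j,0}$. Let $\rho_j$ be attached to $(m_{j,n})$ as in Lemma \ref{lemma_basic} (ii). The semilinear map $h\mapsto h^{\rho_j}(\xi_j)$ is injective on $V_j$. So $V_j$ has a basis on which $v\big(h^{\rho_j}(\xi_j)\big)$ takes finite and pairwise distinct values. For almost all $n$, a tensor product $h_1\otimes\cdots\otimes h_s$ of basis elements has valuation
\begin{equation*}
\sum_{j=1}^sq^{-m_{j,n}}\,v\big(h_j^{\rho_j}(\xi_j)\big)
\end{equation*}
at $(x_{1,n},\ldots,x_{s,n})$. Since $m_{j,n}-m_{j+1,n}\rightarrow+\infty$, these finitely many numbers are pairwise distinct for almost all $n$. So $v\big(f(z_n)\big)$ is equal to one of them, and they all tend to zero.
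\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Torsion points in families}\label{section_families}

We now describe the torsion points of all fibers over a small polydisc inside a single vector space. This allows us to compare their variation in the parameter with their variation under the Galois group.

\subsection{Uniformization}\label{section_uniformization}

In proving Theorem \ref{thm_limits} we may replace $A$ by an abelian scheme containing it. By Zarhin's trick we may thus assume that $A$ is principally polarized.

Let $a_0\in S(\overline{K})$. After a finite extension of $K$ we can choose a closed polydisc $\DD\subseteq S^{an}$ around $a_0$, with ring of power-bounded functions $R=\calO_K\langle t_1,\ldots,t_{\dim S}\rangle$, over which $A$ has a full level structure of some level that is at least $3$ and prime to $p$. Let $\varpi$ be a uniformizer of $K$. If $\DD$ is small enough, the classifying map to a projective toroidal compactification of the moduli space \cite[Chapters IV and V]{FaltingsChai} extends to $\Spec R$ and is constant modulo $\varpi$. So $A$ has a semiabelian model over $R$ with constant reduction $G$.

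Raynaud's uniformization in families (see \cite[Chapters II and III]{FaltingsChai} and \cite[Section 1]{BoschLuetkebohmert}) then gives the following description, after an unramified extension of $K$ and after shrinking $\DD$ further.

\begin{itemize}
\item The formal completion $\frakE$ of the model is an extension of a formal abelian scheme over $R$ by the completion of a split torus $T=\G_m^r$. Modulo $\varpi$ this extension is constant, equal to $G$. All endomorphisms of $G$ are defined over the residue field $\F_q$ of $K$.
\item Let $E$ be the pushout of the generic fiber $\frakE_K$ along the inclusion of the affinoid torus into $T^{an}$. It has a proper tropicalization map $\trop\colon E\rightarrow\R^r$ with $\trop^{-1}(0)=\frakE_K$.
\item There are linearly independent cocharacters $\mu_1,\ldots,\mu_r$ of $T$ and sections $e_1,\ldots,e_r\in\frakE(R)$, constant modulo $\varpi$, such that $A^{an}\vert_\DD=E/\Lambda$ for the lattice $\Lambda$ with basis $\mu_i(\varpi)+e_i$.
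\end{itemize}

We write the group law of $E$ additively and abbreviate $\bfH=\bfH(G)$.

\subsection{Universal covers}

The following lemma is standard (compare \cite[Section 3.1]{ScholzeWeinstein}).

\begin{lemma}\label{lemma_cover}
For every $\varpi$-adically complete $R$-algebra $D$, the reduction map
\begin{equation*}
\Hom\big(\Q,\frakE(D)\big)\longrightarrow\Hom\big(\Q,G(D/\varpi)\big)
\end{equation*}
is bijective.
\end{lemma}

\begin{proof}
For $j\geq1$ the map $\frakE(D/\varpi^{j+1})\rightarrow\frakE(D/\varpi^j)$ is surjective, and its kernel $M$ is killed by $p$. Hence $\Hom(\Q,M)=\Ext^1(\Q,M)=0$. Now pass to the limit over $j$.
\end{proof}

The same argument applies to $\calO^\flat\rightarrow\calO/\varpi$, and it gives
\begin{equation*}
\bfG:=\Hom\big(\Q,G(\calO/\varpi)\big)=\Hom\big(\Q,G(\calO^\flat)\big)=\bfH\oplus\Hom\big(\Q,G(k)\big)\ .
\end{equation*}
We write $u^0$ for the component of $u\in\bfG$ in $\bfH$. For $b\in\DD(C)$, Lemma \ref{lemma_cover} and evaluation at $1\in\Q$ define a surjective homomorphism
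\begin{equation*}
\theta_b\colon\bfG\longrightarrow\frakE_b(\calO)\ .
\end{equation*}
Its kernel is the full Tate module of $\frakE_b(\calO)$, a free $\widehat{\Z}$-module of rank $2g-r$. On $\bfH(\G_m)=1+\frakm^\flat$ the analogous map is $x\mapsto x^\sharp$.

By construction $\theta_b(z)$ and $z\in\bfH$ have the same image in $G(\calO/\varpi)$. Writing $\theta_b(z)=p^m\theta_b(p^{-m}z)$, we see that $\theta_b$ is continuous on $\bfH$. The proof of Lemma \ref{lemma_cover} also shows that
\begin{equation}\label{eq_congruence}
b\equiv a\pmod{\varpi^j}\qquad\Longrightarrow\qquad\theta_b\equiv\theta_a\pmod{\varpi^j}\ .
\end{equation}

\begin{definition}
A \emph{framing} of $b\in\DD(C)$ is a tuple $u=(u_1,\ldots,u_{2g})\in\bfG^{2g}$ such that $\theta_b(u_i)=e_i(b)$ for $i\leq r$ and $u_{r+1},\ldots,u_{2g}$ is a $\widehat{\Z}$-basis of $\ker\theta_b$.
\end{definition}

Fix a homomorphism $\Q\rightarrow C^\times$, $x\mapsto\varpi^x$, with $\varpi^1=\varpi$, and use it to define $\varpi^\flat$. For $\psi\in\Q^{2g}$ and any $u\in\bfG^{2g}$ put $\psi(u)=\sum_i\psi_iu_i$ and
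\begin{equation}\label{eq_P}
P(b,u,\psi)=\sum_{i=1}^r\mu_i(\varpi^{\psi_i})+\theta_b\big(\psi(u)\big)\in E_b(C)\ .
\end{equation}
If $u$ is a framing of $b$, the homomorphism $P(b,u,\cdot)$ maps $\Z^{2g}$ onto $\Lambda_b$, and its image contains the torsion subgroup of $E_b(C)$. So the torsion points of $A_b(C)$ are precisely the images of the points $P(b,u,\psi)$ with $\psi\in\Q^{2g}\cap[0,1)^{2g}$. For such $\psi$ and arbitrary $b$ and $u$, the points \eqref{eq_P} lie in a fixed compact subset of $E$, because their tropicalizations are bounded.

\subsection{Linear relations in a framing}

Set $\Phi=\Hom(\widehat{G}^{2g},\widehat{G})_\Q$, where homomorphisms are taken over $k$. We regard $\Q^{2g}$ as a subset of $\Phi$. The \emph{space of relations} of a framing $u$ is
\begin{equation*}
\calN(u)=\big\{\varphi\in\Phi\ \big\vert\ \varphi(u^0)=0\big\}\ .
\end{equation*}

For $N\geq1$ let $\frakF_N\rightarrow\DD_C$ be the finite \'etale cover that parametrizes tuples $(x_1,\ldots,x_{2g})$ in $\frakE_K$ such that $Nx_i=e_i$ for $i\leq r$ and $x_{r+1},\ldots,x_{2g}$ is a basis of $\frakE_K[N]$. The inverse limit $\frakF$ of the underlying topological spaces is compact. Its fiber over $b\in\DD(C)$ is the set of framings of $b$, via $x_i=\theta_b(u_i/N)$.

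An arbitrary point of $\frakF$ is represented by a framing $u$ over a complete algebraically closed extension of $C$. On $\frakF_N$ the reductions of the $x_i$ range over a finite subset of $G(k)$. They are therefore locally constant, since the residue classes of closed points are open. In particular $u^0$ and $\calN(u)$ are defined at every point of $\frakF$, and $\calN(u)$ does not depend on the representative.

\begin{proposition}\label{prop_relations}
There is a non-empty open subset $\Omega\subseteq\DD_C$ such that $\calN$ is constant on every connected subset of $\frakF$ lying over $\Omega$.
\end{proposition}

\begin{proof}
Let $\Phi^\circ=\Hom(\widehat{G}^{2g},\widehat{G})$, a lattice in $\Phi$. We first show that the condition $\varphi\in\calN(u)$ is closed on $\Phi^\circ\times\frakF$. It is equivalent to the conditions
\begin{equation}\label{eq_closed}
\varphi(p^{-m}u^0)\equiv0\pmod{\varpi^\flat}
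\end{equation}
for all $m\geq0$. The $e_i$ are constant modulo $\varpi$, and so $u^0\equiv0$ modulo $\varpi^\flat$. Thus \eqref{eq_closed} depends only on the class of $\varphi$ in the finite set $\Phi^\circ/p^m\Phi^\circ$, and we may fix $\varphi$.

On a connected component of $\frakF_{p^m}$ the reduction of $x=(x_i)$ is a fixed point of $G(k)^{2g}$. Lift it to a section $s$ of $\frakE^{2g}$ over $R\,\widehat{\otimes}\,\calO$ that is constant modulo $\varpi$. The formal coordinates of $x-s$ are analytic functions of absolute value less than $1$, and modulo $\varpi$ they agree with those of $p^{-m}u^0$. Lifting the power series that define $\varphi$ to $\calO$, we see that \eqref{eq_closed} is given by finitely many inequalities $\vert f\vert\leq\vert\varpi\vert$ with $f$ analytic. So it is closed.

The Grassmannian $\Gr_j$ of $j$-dimensional $\Q_p$-subspaces of $\Phi$ is compact and totally disconnected. By the above, the set of pairs $(V,u)$ with $V\subseteq\calN(u)$ is closed in $\Gr_j\times\frakF$. So $\dim\calN$ is upper semicontinuous, and it attains its minimum $j$ on a non-empty open subset $\frakF'$. The map $\calN\colon\frakF'\rightarrow\Gr_j$ has a closed graph. It is therefore continuous, and constant on connected subsets.

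Finally, every $t\in\ker\theta_b$ satisfies $t^0\equiv0$ modulo $\varpi^\flat$. So the homomorphism $t\mapsto t^0$ is continuous for the profinite topology, and hence linear over $\widehat{\Z}\rightarrow\Z_p$. It follows that for two framings of the same point the tuples $u^0$ differ by an element of $\mathrm{GL}_{2g}(\Z_p)$. Thus $\frakF'$ is a union of fibers, and we can take for $\Omega$ the complement of the image of the compact set $\frakF\setminus\frakF'$.
\end{proof}

For the rest of this section and in Sections \ref{section_Gauss} and \ref{section_absorption}, we fix a point $a\in\Omega\cap\DD(\overline{K})$ and a framing $u$ of $a$, and we write $\calN=\calN(u)$.

\begin{corollary}\label{cor_nearby}
Let $b_n\rightarrow a$ in $\DD(C)$ in the usual sense. For all large $n$ there is a framing $u+\delta_n$ of $b_n$ such that:
\begin{enumerate}[(i)]
\item $\delta_n\in\bfH^{2g}$ is killed by $\calN$;
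\item $\delta_n\rightarrow0$;
\item for all $\psi\in\Q^{2g}$, the images of $P(b_n,u+\delta_n,\psi)$ and $P(a,u,\psi)$ lie on the same torsion multisection.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose closed polydiscs $\DD_n\subseteq\Omega$ around $a$ that contain $b_n$ and whose radii tend to zero. Let $\frakF_{N,n}$ be the connected component of $\frakF_N\vert_{\DD_n}$ through $u$. It surjects onto $\DD_n$ with finite fibers. So the compact connected set $\varprojlim_N\frakF_{N,n}$ contains a framing $u+\delta_n$ of $b_n$. Both $\calN$ and the component in $\Hom\big(\Q,G(k)\big)^{2g}$ are constant on this set, which gives (i).

Fix $m$. For large $n$ the cover $\frakF_{p^m,n}\rightarrow\DD_n$ is trivial, and the $x_i$ are constant modulo $\varpi$ on it. Then $p^{-m}\delta_n\equiv0$ modulo $\varpi^\flat$, and so $v(\delta_n)\geq p^mv(\varpi)$. This proves (ii).

If $N\psi\in\Z^{2g}$, formula \eqref{eq_P} defines an analytic map from the connected space $\frakF_{N,n}$ to $A[N]_C^{an}$. This proves (iii).
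\end{proof}

\subsection{The Galois cocycle}

Let $J$ be the wild inertia group of $K(a)$. For $\sigma\in J$ put $\kappa_\sigma=\sigma(\varpi^\flat)/\varpi^\flat\in1+\frakm^\flat$. We have $(\kappa_\sigma^x)^\sharp=\sigma(\varpi^x)/\varpi^x$ for all $x\in\Q$. Indeed, both sides are homomorphisms into the principal units, which have no torsion prime to $p$, and they agree on $\Z[1/p]$. Write $\mu=(\mu_1,\ldots,\mu_r,0,\ldots,0)\colon\G_m\rightarrow G^{2g}$ and define
\begin{equation*}
c_\sigma=\sigma u^0-u^0+\mu(\kappa_\sigma)\in\bfH^{2g}\ .
\end{equation*}
This is a continuous cocycle: $c_{\sigma\tau}=c_\sigma+\sigma c_\tau$. Since $\theta_a$ is $J$-equivariant and $J$ acts trivially on $G(k)$, we have
\begin{equation}\label{eq_Galois}
\sigma P(a,u+\delta,\psi)=P(a,u,\psi)+\theta_a\big(\psi(c_\sigma+\sigma\delta)\big)
\end{equation}
for all $\delta\in\bfH^{2g}$ and $\psi\in\Q^{2g}$.

The entries of $c_\sigma$ lie in $\bfH\cap\ker\theta_a$, because $e_i(a)$ is fixed by $J$ and $\kappa_\sigma^\sharp=1$. The $\Q_p$-span $V_a$ of $\bfH\cap\ker\theta_a$ is $J$-stable. It is finite-dimensional, being contained in the span of $u_{r+1}^0,\ldots,u_{2g}^0$.

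\begin{lemma}\label{lemma_cocycle}
If $\varphi\in\Phi$ kills $c_\sigma$ for all $\sigma$ in an open subgroup $J'$ of $J$, then $\varphi\in\calN$.
\end{lemma}

\begin{proof}
Suppose that $\varphi\circ\mu\neq0$. Since $p$-divisible groups over $k$ are semisimple up to isogeny, there is a $\nu\in\Hom(\widehat{G},\widehat{\G}_m)_\Q$ with $\nu\circ\varphi\circ\mu=\mathrm{id}$. The element $x=\nu\varphi(u^0)\in1+\frakm^\flat$ then satisfies $\sigma(x)x^{-1}\kappa_\sigma=1$ for $\sigma\in J'$. So $x\varpi^\flat$ is fixed by $J'$, contrary to Lemma \ref{lemma_basic} (iv). Hence $\varphi\circ\mu=0$. Now $\varphi(u^0)$ is fixed by $J'$, and so it vanishes by the same lemma.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Gauss points and limits of torsion points}\label{section_limits}

Here we prove Theorems \ref{thm_main} and \ref{thm_limits}, keeping the notation of Section \ref{section_families}. We identify two points of an analytic group by exhibiting both as the translate of one point by a Gauss point. Translation by Gauss points is due to Berkovich \cite[Section 5.2]{Berkovich}, and it is used in \cite[Section 4]{Ulirsch} to identify the orbits of the affinoid torus with the fibers of the tropicalization map. We need a Gauss point for every semiabelian subvariety of $G$, whether or not it lifts to a subgroup of $\frakE_a$.

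\subsection{The Gauss point of a semiabelian subvariety}\label{section_Gauss}

\begin{lemma}\label{lemma_Gauss}
Let $B\subseteq G$ be a semiabelian subvariety and let $C\subseteq L\subseteq C'$ be a complete intermediate field with residue field $k_L$. Let $z_n\in\bfH(B)$, and let $Q\in\frakE_a(\calO')$ be the ultralimit of the $\theta_a(z_n)$. Suppose that the reduction of $Q$, which lies in $B(k')$, is generic over $k_L$. Then the point $\eta_B$ of the $L$-analytic space $E_{a,L}$ defined by $Q$ depends only on $B$ and $L$.
\end{lemma}

\begin{proof}
Fix an affine open neighborhood $\frakV$ of the origin in $\frakE_a\widehat{\otimes}\,\calO$ and let $V$ be its intersection with $B$. Let $\Spec R_B$ be the preimage of $V$ in the inverse limit of $B$ along multiplication by all $N\geq1$. The ring $R_B\otimes_kk_L$ is a domain and is integral over $\calO(V)\otimes_kk_L$. Moreover $R_B$ is perfect, as multiplication by $p$ factors through Frobenius.

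Choose a $k$-basis $(r_i)$ of $R_B$. Every element of
\begin{equation*}
D_L=W(R_B)\,\widehat{\otimes}_{W(k)}\,\calO_L
\end{equation*}
is uniquely a sum $\sum_i\gamma_i[r_i]$ with $\gamma_i\in\calO_L$ tending to zero, and $D_L/\varpi=R_B\otimes_k\calO_L/\varpi$. By Lemma \ref{lemma_cover}, the tautological element of $\Hom\big(\Q,B(R_B)\big)$ determines a point of $\frakE_a(D_L)$, and this point lies in $\frakV$. We obtain a homomorphism
\begin{equation*}
\calO(\frakV)\,\widehat{\otimes}\,\calO_L\longrightarrow D_L\ ,\qquad f\longmapsto\sum_i\gamma_i(f)[r_i]\ .
\end{equation*}

A point $z\in\bfH(B)\subseteq\Hom\big(\Q,B(\calO^\flat)\big)$ is a $k$-algebra homomorphism $z\colon R_B\rightarrow\calO^\flat$. By the functoriality of Lemma \ref{lemma_cover}, the induced map $D_C\rightarrow\calO$ with $[r]\mapsto z(r)^\sharp$ carries the tautological point to $\theta_a(z)$. Taking ultralimits and extending scalars to $\calO_L$ gives
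\begin{equation*}
f(Q)=\sum_i\gamma_i(f)w_i\ ,
\end{equation*}
where $w_i\in\calO'$ is the ultralimit of the $z_n(r_i)^\sharp$.

The reductions of the $w_i$ are the images of the $r_i$ under a homomorphism $R_B\otimes_kk_L\rightarrow k'$. By hypothesis this homomorphism is injective on $\calO(V)\otimes_kk_L$. It is therefore injective, by integrality. So the reductions of the $w_i$ are linearly independent over $k_L$, and
\begin{equation*}
\big\vert f(Q)\big\vert=\max_i\big\vert\gamma_i(f)\big\vert\ .
\end{equation*}
The right-hand side does not involve the $z_n$.
\end{proof}

\subsection{Small displacements do not change the limit}\label{section_absorption}

\begin{proposition}\label{prop_absorption}
Let $\psi_n\in\Q^{2g}\cap[0,1)^{2g}$, and let $\delta_n\rightarrow0$ be a sequence in $\bfH^{2g}$ that is killed by $\calN$. Then $P(a,u+\delta_n,\psi_n)$ and $P(a,u,\psi_n)$ have the same limit in $E_{a,C}$.
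\end{proposition}

Note that $\psi_n$ may be $p$-adically very large, so that $\psi_n(\delta_n)$ need not be small.

\begin{proof}
Let $x\in E_{a,C}$ be the limit of the points $P(a,u+\delta_n,\psi_n)$. Let $P'\in E_a(C')$ be the ultralimit of the points $P(a,u,\psi_n)$, and let $L\subseteq C'$ be the completed residue field of its image in $E_{a,C}$. Then $P'\in E_a(L)$, and $k_L$ has transcendence degree at most $g$ over $k$. We will find a semiabelian subvariety $B\subseteq G$, depending only on $(\psi_n)$, such that $x$ is the image of the translate $P'+\eta_B\in E_{a,L}$. This description does not involve $(\delta_n)$, so comparing it with the case $\delta_n=0$ proves the proposition.

\smallskip
\emph{Step 1: The subvariety $B$.} Let $\calN'\subseteq\Phi$ be the subspace of all $\varphi$ that kill the cocycle $c$ on some open subgroup of $J$. After shrinking $J$ we may assume that $\calN'$ kills every $c_\sigma$. By Lemma \ref{lemma_cocycle} it kills the $\delta_n$, and hence also the $\sigma\delta_n$. So elements of $\overline{\Phi}=\Phi/\calN'$ can be evaluated on $c_\sigma+\sigma\delta_n$, and
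\begin{equation}\label{eq_evaluation}
\varphi_n\longrightarrow\varphi\ \textrm{ in }\overline{\Phi}\qquad\Longrightarrow\qquad\varphi_n(c_\sigma+\sigma\delta_n)\longrightarrow\varphi(c_\sigma)\ .
\end{equation}

The space $\overline{\Phi}$ is a left module over $\End(G)_\Q$, on which $F$ is invertible and topologically nilpotent. The $\lambda\in\End(G)_\Q$ for which $(\lambda\psi_n)$ is bounded in $\overline{\Phi}$ form a left ideal. By semisimplicity this ideal is generated by an idempotent $1-\pi$. Let $B$ be the image of $\pi$. Then:
\begin{itemize}
\item the sequence $(1-\pi)\psi_n$ has a limit $\varphi_\infty$ in $\overline{\Phi}$;
\item for every non-zero $\lambda\in\Hom(B,G)_\Q$, the sequence $\lambda\pi\psi_n$ is unbounded in $\overline{\Phi}$.
\end{itemize}
For $\sigma\in J$ put $z_n(\sigma)=\pi\psi_n(c_\sigma+\sigma\delta_n)\in\bfH(B)$, and let $Q(\sigma)$ be the ultralimit of the $\theta_a\big(z_n(\sigma)\big)$. The group $J$ acts on $E_{a,C}$ by homeomorphisms. By \eqref{eq_Galois} and \eqref{eq_evaluation}, the point $\sigma(x)$ is the image of
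\begin{equation}\label{eq_conjugate}
P'+\theta_a\big(\varphi_\infty(c_\sigma)\big)+Q(\sigma)\in E_a(C')\ .
\end{equation}

\smallskip
\emph{Step 2: For a dense set of tuples $(\sigma_0,\ldots,\sigma_g)\in J^{g+1}$, the reduction of $\big(Q(\sigma_0),\ldots,Q(\sigma_g)\big)$ is a generic point of $B^{g+1}$ over $k$.}
Put $z_n=\big(z_n(\sigma_0),\ldots,z_n(\sigma_g)\big)$. Recall that $\theta_a$ is the identity modulo $\varpi$. So a function $f\in\calO_{B^{g+1},0}$ is non-zero at this reduction precisely when $v\big(f(z_n)\big)\rightarrow0$. It is therefore enough to verify the hypothesis of Proposition \ref{prop_generic}.

Let $\lambda=(\lambda_0,\ldots,\lambda_g)$ be a non-zero element of $\End(B^{g+1})_\Q$, with $\lambda_i\in\Hom(B,B^{g+1})_\Q$. We view each $\lambda_i\pi\psi_n$ as an element of $\overline{\Phi}^{\,g+1}$. The tuple $(\lambda_i\pi\psi_n)_i$ is unbounded by Step 1. By Lemma \ref{lemma_basic} (i) there are $m_n\rightarrow+\infty$ such that the $F^{m_n}\lambda_i\pi\psi_n$ have limits $\varphi_i$ that are not all zero. These do not depend on the $\sigma_i$. By \eqref{eq_evaluation} we have
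\begin{equation*}
F^{m_n}\lambda(z_n)\longrightarrow\xi=\sum_{i=0}^g\varphi_i(c_{\sigma_i})\ .
\end{equation*}
Lift the $\varphi_i$ to $\Phi^{g+1}$. Then $\xi$ lies in the $J$-stable finite-dimensional space $\sum_i\varphi_i(V_a^{2g})$. Its closure is thus a semiabelian subvariety, by Proposition \ref{prop_rigidity}.

It remains to arrange that $\xi\neq0$. The tuples with $\xi=0$ form a closed subset of $J^{g+1}$. Suppose that it has an interior point $(\sigma_0,\ldots,\sigma_g)$, and choose $i$ with $\varphi_i\neq0$ in $\overline{\Phi}^{\,g+1}$. Replacing $\sigma_i$ by $\sigma_i\tau$ changes $\xi$ by $\sigma_i\varphi_i(c_\tau)$. So $\varphi_i(c_\tau)=0$ for all $\tau$ in an open subgroup, which contradicts the definition of $\calN'$. Hence this closed subset is nowhere dense. There are only countably many $\lambda$, and the claim follows from Baire's theorem.

\smallskip
\emph{Step 3: Passage to the limit.} For a tuple as in Step 2, the reduction of at least one $Q(\sigma_i)$ is generic in $B$ over $k_L$. Otherwise the reduction of the whole tuple would have transcendence degree at most $(g+1)(\dim B-1)$ over $k_L$, whereas by Step 2 this degree is at least $(g+1)\dim B-g$.

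So there are elements $\sigma\in J$, arbitrarily close to $1$, to which Lemma \ref{lemma_Gauss} applies. For all of them $Q(\sigma)$ defines the same point $\eta_B\in E_{a,L}$. By \eqref{eq_conjugate}, the point $\sigma(x)$ is then the image of the translate of $\eta_B$ by
\begin{equation*}
P'+\theta_a\big(\varphi_\infty(c_\sigma)\big)\in E_a(L)\ .
\end{equation*}
Let $\sigma$ tend to $1$ through these elements. Then $c_\sigma\rightarrow0$, and so the translates tend to $P'+\eta_B$. We also have $\sigma(x)\rightarrow x$, since $J$ acts continuously on the analytic functions on any affinoid domain defined over $K(a)$. Thus $x$ is the image of $P'+\eta_B$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm_limits}]
Let $U_0$ be the union of the sets $\Omega\cap\DD(C)$ from Proposition \ref{prop_relations}, taken over all polydiscs $\DD$ as in Section \ref{section_uniformization}. These sets are open, and they are non-empty because $\DD(C)$ is dense in $\DD_C$. There are arbitrarily small such polydiscs around every algebraic point, so $U_0$ is dense in $S(C)$.

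Let $a\in\Omega\cap\DD(\overline{K})$, and let $b_n$ and $P_n$ be as in the theorem. We may disregard finitely many $n$. Choose a framing $u$ of $a$ and framings $u+\delta_n$ of $b_n$ as in Corollary \ref{cor_nearby}. Then $P_n$ is the image of $P(b_n,u+\delta_n,\psi_n)$ for some $\psi_n\in\Q^{2g}\cap[0,1)^{2g}$. Let $P_n'$ be the image of $P(a,u,\psi_n)$. It lies on the same torsion multisection as $P_n$, and its definition does not involve the ultrafilter.

By \eqref{eq_congruence} the sequences $P(b_n,u+\delta_n,\psi_n)$ and $P(a,u+\delta_n,\psi_n)$ have the same ultralimit in $E(C')$. By Proposition \ref{prop_absorption} the second of them has the same limit as $P(a,u,\psi_n)$. Now apply the continuous map $E_C\rightarrow A_C^{an}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $U$ be the set of points of $S(C)$ that admit a neighborhood $V$ and an $\epsilon$ as in the theorem. It is open and disjoint from $\Sigma(X)$. We have to show that it meets every non-empty open subset of $S(C)$.

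Such a subset contains a polydisc $\DD'$, defined over a finite extension $K'$ of $K$, with $\DD'(C)\subseteq U_0$. A proper closed subvariety of $S_C$ meets $\DD'(K')$ in a closed set with empty interior, because a non-zero power series cannot vanish on an open set of $K'$-points. By Baire's theorem there is therefore a point $a\in\DD'(K')$ outside $\Sigma(X)$. We claim that $a\in U$.

If not, there are $b_n\rightarrow a$ and torsion points $P_n\in A_{b_n}(C)$ with $d(P_n,X)\rightarrow0$, such that the multisection $M_n$ through $P_n$ is not contained in $X$. The ultralimit of the $P_n$ lies in $A_a(C')$. It is also the ultralimit of a sequence of points of $X$, and so it lies in $X_a(C')$.

By Theorem \ref{thm_limits} there are points $P_n'\in M_n\cap A_a(C)$ with the same limit in $A_C^{an}$ as the $P_n$. This limit lies in $X_a^{an}$, which means that the equations of $X_a$ tend to zero along the $P_n'$. By Theorem \ref{thm_Scanlon} we have $P_n'\in X_a$ for almost all $n$. Since $a\notin\Sigma(X)$, it follows that $M_n\subseteq X$ for these $n$, a contradiction.
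\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{ACZ20}

\bibitem[ACZ20]{ACZ}
Y.~Andr\'e, P.~Corvaja, and U.~Zannier, \emph{The Betti map associated to a section of an abelian scheme}, Invent. Math. \textbf{222} (2020), 161--202.

\bibitem[Ber90]{Berkovich}
V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Mathematical Surveys and Monographs, vol.~33, American Mathematical Society, 1990.

\bibitem[BL91]{BoschLuetkebohmert}
S.~Bosch and W.~L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology \textbf{30} (1991), 653--698.

\bibitem[Box95]{Boxall}
J.~Boxall, \emph{Sous-vari\'et\'es alg\'ebriques de vari\'et\'es semi-ab\'eliennes sur un corps fini}, Number theory (Paris, 1992--1993), London Math. Soc. Lecture Note Ser., vol.~215, Cambridge University Press, 1995.

\bibitem[Cha08]{Chai}
C.-L. Chai, \emph{A rigidity result for $p$-divisible formal groups}, Asian J. Math. \textbf{12} (2008), 193--202.

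\bibitem[FC90]{FaltingsChai}
G.~Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Fu25]{Fu}
Y.~Fu, \emph{Towards a $p$-adic nowhere density conjecture of Hecke orbits}, arXiv:2506.06932.

\bibitem[Igu72]{Igusa}
J.~Igusa, \emph{Theta functions}, Springer, 1972.

\bibitem[LZ19]{LawrenceZannier}
B.~Lawrence and U.~Zannier, \emph{On the $p$-adic distribution of torsion values for a section of an abelian scheme}, arXiv:1908.09050.

\bibitem[MP12]{MaulikPoonen}
D.~Maulik and B.~Poonen, \emph{N\'eron--Severi groups under specialization}, Duke Math. J. \textbf{161} (2012), 2167--2206.

\bibitem[Qiu19]{Qiu}
C.~Qiu, \emph{The Manin--Mumford conjecture and the Tate--Voloch conjecture for a product of Siegel moduli spaces}, arXiv:1903.02089.

\bibitem[Ray83]{Raynaud}
M.~Raynaud, \emph{Sous-vari\'et\'es d'une vari\'et\'e ab\'elienne et points de torsion}, Arithmetic and geometry, Vol.~I, Progr. Math., vol.~35, Birkh\"auser, 1983, pp.~327--352.

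\bibitem[Sca98]{Scanlon1}
T.~Scanlon, \emph{$p$-adic distance from torsion points of semi-abelian varieties}, J. Reine Angew. Math. \textbf{499} (1998), 225--236.

\bibitem[Sca99]{Scanlon2}
T.~Scanlon, \emph{The conjecture of Tate and Voloch on $p$-adic proximity to torsion}, Internat. Math. Res. Notices (1999), no.~17, 909--914.

\bibitem[SW13]{ScholzeWeinstein}
P.~Scholze and J.~Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. \textbf{1} (2013), 145--237.

\bibitem[TV96]{TateVoloch}
J.~Tate and J.~F. Voloch, \emph{Linear forms in $p$-adic roots of unity}, Internat. Math. Res. Notices (1996), no.~12, 589--601.

\bibitem[Uli17]{Ulirsch}
M.~Ulirsch, \emph{Tropicalization is a non-Archimedean analytic stack quotient}, Math. Res. Lett. \textbf{24} (2017), 1205--1237.

\end{thebibliography}

\end{document}
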